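\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Tamb}{\mathsf{Tamb}}
\newcommand{\CRing}{\mathsf{CRing}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\title{A Direct Classification of Algebraically Closed Tambara Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schuchardt, Spitz, and Wisdom proved that, for any finite group $G$, the Nullstellensatzian $G$-Tambara functors are the coinductions of algebraically closed fields. We give a one-page proof from the adjunction defining coinduction and Hilbert's Nullstellensatz, using no structure theory of Tambara functors. The same argument classifies the Nullstellensatzian bi-incomplete Tambara functors.
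\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Burklund, Schlank, and Yuan \cite{BSY22} turned the conclusion of Hilbert's Nullstellensatz into a definition that makes sense in many categories. Among commutative rings it picks out the algebraically closed fields. In equivariant algebra the role of commutative rings is played by Tambara functors \cite{Tam93}, and there the definition reads as follows.

\begin{definition}
A Tambara functor $k$ is \emph{Nullstellensatzian} if $k \neq 0$ and every nonzero compact $k$-algebra admits a map of $k$-algebras to $k$.
\end{definition}

Our purpose is to give a simple proof of the main theorem of \cite{SSW25}.

\begin{letterthm}[Schuchardt--Spitz--Wisdom; cf.\ Theorem \ref{thm:main}]\label{thm:A}
Let $G$ be a finite group. The Nullstellensatzian $G$-Tambara functors are, up to isomorphism, exactly the coinductions $C_e^G F$ of algebraically closed fields $F$.
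\end{letterthm}

The proof in \cite{SSW25} works out the structure of a Nullstellensatzian $k$ from the inside. It shows that $k$ is field-like, applies Nakaoka's characterization of such functors \cite{Nak12}, identifies $k$ with a fixed-point functor, and splits $k(G/e)$ with idempotents. To see that $k(G/G)$ is algebraically closed, it constructs norms on a polynomial Green functor and analyzes the ideals there. The converse is proved twice, once from criteria for right adjoints to preserve Nullstellensatzian objects and once from a monoidal equivalence of module categories. Wisdom \cite{Wis25} later gave a short deduction of the theorem from a general theory of coinduction developed in that paper. This theory includes the detection of coinduced Tambara functors at level $G/e$ and an equivalence between the algebras over a Tambara functor and over its coinduction.

We avoid these ingredients by choosing the field first. Any residue field $F$ of $k(G/e)$ gives a map $k \to C_e^G F$, whose target consists of ordinary $F$-valued functions. Equations that can be solved in a nonzero $k$-algebra can be solved in $k$. Three small systems of equations then show that this map is injective, that it is surjective, and that $F$ is algebraically closed. For the converse we map a compact algebra to some $C_e^G A$ and use compactness to make $A$ finitely generated. Tambara ideals, box products, and modules do not appear.

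Several of the ideas are borrowed. The equations for a free orbit of idempotents in Step 2 are those of \cite{SSW25}, and Step 1 is a variant of the proof there that $k$ is field-like. Lemma \ref{lem:solve} is the familiar link between existential closedness and purity; see \cite{Ber13} for the case of rings. For rings with an action of a finite group, Trushin \cite{Tru09} had earlier classified the ``difference closed pseudofields'' as rings of functions on the group, and his Taylor homomorphism is the analogue of our map $k \to C_e^G F$.

The proof uses so little about norms and transfers that it survives when some of them are removed. This gives the classification proposed as future work at the end of \cite{SSW25}.

\begin{letterthm}[cf.\ Theorem \ref{thm:incomplete}]\label{thm:B}
The Nullstellensatzian bi-incomplete $G$-Tambara functors are those of the form $X \mapsto \Fun(X^H,F)$, where $F$ is an algebraically closed field and $H$ is a subgroup that has a transfer to $G$ and receives no norm from a proper subgroup.
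\end{letterthm}

\subsection{Contents}
Section \ref{sec:primer} recalls Tambara functors and coinduction, and Section \ref{sec:compact} recalls compact algebras. Section \ref{sec:class} proves Theorem \ref{thm:A}. Its last subsection proves Theorem \ref{thm:B} and is not needed for Theorem \ref{thm:A}.

\subsection{Notation and Terminology}
The group $G$ and all $G$-sets are finite, and rings are commutative and unital. We write $*$ for $G/G$, and identify $G/e$ with $G$ as a set. The ring of all functions from a set $X$ to a ring $A$ is $\Fun(X,A)$. For $x \in X$, the indicator function of $x$ is $\delta_x$ and evaluation at $x$ is $\ev_x$. A \emph{$k$-algebra} is a Tambara functor with a map from $k$.

\section{Primer on Tambara Functors}\label{sec:primer}

A Tambara functor $S$ is a product-preserving functor from the category of bispans of finite $G$-sets to sets, whose additive monoids are groups \cite{Tam93, Str12}. It assigns a ring $S(X)$ to each $G$-set $X$, taking disjoint unions to products. To each $G$-map $f : X \to Y$ it assigns, functorially, a restriction $R_f : S(Y) \to S(X)$, a transfer $T_f : S(X) \to S(Y)$, and a norm $N_f : S(X) \to S(Y)$. Morphisms are levelwise ring maps commuting with these operations. We use the following basic properties.
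\begin{itemize}
\item $R_f$ is a ring map, $T_f$ is additive, and $N_f(1)=1$. If $f$ is surjective, then $N_f(0)=0$.
\item Transfers and norms along fold maps are sums and products.
\item (Base change.) If $f'$ is the pullback of $f$ along $h$, and $h'$ is the pullback of $h$ along $f$, then $R_hT_f = T_{f'}R_{h'}$ and $R_hN_f = N_{f'}R_{h'}$.
\end{itemize}

The terminal Tambara functor is $0$, and it maps to no nonzero Tambara functor. If $S \ne 0$, then
\begin{equation}\label{eq:nonzero}
S(*) \neq 0 \qquad\text{and}\qquad S(G/e) \neq 0.
\end{equation}
Indeed, the equation $1=0$ passes from $S(G/e)$ to $S(*)$ by the norm, and from $S(*)$ to every level by restriction.

For a point $x$ of a $G$-set $X$, let $\hat x : G/e \to X$ be the map $g \mapsto gx$. The Weyl action of $G$ on $S(G/e)$ is given by $gs = R_{\hat g}(s)$.

\subsection{Coinduction}

The coinduction of a ring $A$ is the Tambara functor $CA = C_e^G A$ with $CA(X) = \Fun(X,A)$ and
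\[
(R_f v)(x) = v(f(x)), \qquad (T_f u)(y) = \sum_{x \in f^{-1}(y)} u(x), \qquad (N_f u)(y) = \prod_{x \in f^{-1}(y)} u(x).
\]
The Weyl action on $CA(G/e) = \Fun(G,A)$ is $(gu)(h) = u(hg)$, and $CA$ is the fixed-point Tambara functor of this $G$-ring. The following adjunction is standard \cite{Str12}, and we include its proof.

\begin{lemma}\label{lem:adj}
For a Tambara functor $S$ and a ring $A$, the map
\[
\Tamb(S, CA) \longrightarrow \CRing(S(G/e),A), \qquad \Phi \longmapsto \ev_e \circ\, \Phi_{G/e},
\]
is a bijection.
\end{lemma}

\begin{proof}
Fix $\varphi : S(G/e) \to A$. A preimage $\Phi$ of $\varphi$ commutes with $R_{\hat x}$, so it must be given by
\[
\Phi_X(s)(x) = \varphi(R_{\hat x}\, s).
\]
This formula defines ring maps that commute with restrictions, and $\ev_e \circ\, \Phi_{G/e} = \varphi$. For $f : X \to Y$ and $y \in Y$, the pullback of $f$ along $\hat y$ is the fold map $\coprod_{x \in f^{-1}(y)} G/e \to G/e$, and the summand indexed by $x$ maps to $X$ by $\hat x$. So base change gives
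\[
R_{\hat y}T_f s = \sum_{x \in f^{-1}(y)} R_{\hat x}\, s, \qquad R_{\hat y}N_f s = \prod_{x \in f^{-1}(y)} R_{\hat x}\, s .
\]
Applying $\varphi$ shows that $\Phi$ commutes with transfers and norms.
\end{proof}

\section{Compact Algebras}\label{sec:compact}

A $k$-algebra $S$ is \emph{compact} if the functor of $k$-algebra maps out of $S$ preserves filtered colimits.

The $k$-algebras form a many-sorted variety, with one sort for each $G$-set. The operations are the ring operations, the maps $R_f$, $T_f$, $N_f$, and a constant for each element of $k$. All the axioms are equations. (This includes preservation of products, since the inverse of $S(X \amalg Y) \to S(X) \times S(Y)$ is the sum of two transfers.) We use three facts that hold in every such variety \cite[Chapter 3, especially Corollary 3.13]{AR94}: directed colimits are computed levelwise, any generators and relations present an algebra, and finitely presented algebras are compact.

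By a \emph{system of equations over $k$} we mean finitely many equations, formed using the operations above, in finitely many unknowns of specified levels.

\begin{lemma}\label{lem:solve}
Let $k$ be Nullstellensatzian. If a system of equations over $k$ has a solution in some nonzero $k$-algebra, then it has a solution in $k$.
\end{lemma}

\begin{proof}
Let $P$ be the $k$-algebra presented by the system, so that solutions in a $k$-algebra $S$ are the same as $k$-algebra maps $P \to S$. Then $P$ is compact, and it is nonzero because it maps to a nonzero algebra. Hence it maps to $k$.
\end{proof}

\section{Classification of Nullstellensatzian Objects}\label{sec:class}

\begin{theorem}\label{thm:main}
The following are equivalent for a $G$-Tambara functor $k$:
\begin{enumerate}
\item $k$ is Nullstellensatzian;
\item $k \cong CF$ for an algebraically closed field $F$.
\end{enumerate}
\end{theorem}

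\begin{proof}
$(1) \Rightarrow (2)$. By \eqref{eq:nonzero}, the ring $k(G/e)$ has a surjection $\varphi$ onto a field $F$. Let $\Phi : k \to CF$ be the map corresponding to $\varphi$ under Lemma \ref{lem:adj}. It makes $CF$ a nonzero $k$-algebra. We apply Lemma \ref{lem:solve} three times.

\smallskip
\emph{Step 1: $\Phi$ is injective.} If $\Phi(s)=0$, then the system $z = s$, $z=0$ has a solution in $CF$. So it has one in $k$, and $s=0$. From now on we regard $k$ as a subfunctor of $CF$, so that $\varphi$ is evaluation at $e$.

\smallskip
\emph{Step 2: $k = CF$.} Consider the system
\[
z \cdot gz = 0 \quad (g \neq e), \qquad \sum_{g \in G} gz = 1
\]
in an unknown $z$ at level $G/e$. For $z \in \Fun(G,F)$, it says that $z$ has at most one nonzero value and that its values sum to $1$. So its solutions in $CF$ are the functions $\delta_h$ for $h \in G$. One of these lies in $k$, and hence so does $h\delta_h = \delta_e$.

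Given $a \in F$, choose $s \in k(G/e)$ with $s(e) = a$. Then $k$ contains $s\delta_e = a\delta_e$. It therefore contains $T_{\hat x}(a\delta_e) = a\delta_x$ for every point $x$ of every $G$-set $X$. These functions generate $\Fun(X,F)$ additively, so $k = CF$.

\smallskip
\emph{Step 3: $F$ is algebraically closed.} Let $p$ be a nonconstant polynomial over $F = k(*)$. The equation $p(z)=0$ at level $*$ has a solution in the $k$-algebra $C\overline{F}$, where $\overline F$ is an algebraic closure of $F$. So it has a solution in $k(*) = F$.

\medskip
$(2) \Rightarrow (1)$. Clearly $CF \neq 0$. Let $\iota : CF \to S$ be a nonzero compact $CF$-algebra, and put $d = \iota(\delta_e) \in S(G/e)$. The transfer of $\delta_e$ to level $*$ is $1$, so the same is true of $d$, and $d \neq 0$ by \eqref{eq:nonzero}. Since $d(1-d)=0$, the element $1-d$ is not a unit, and the ring
\[
A = S(G/e)/(1-d)
\]
is nonzero. Let $\Psi : S \to CA$ correspond to the quotient map $\psi : S(G/e) \to A$. The kernel of $\ev_e : \Fun(G,F) \to F$ is generated by $1-\delta_e$, so $\psi \circ \iota_{G/e} = j \circ \ev_e$ for a ring map $j : F \to A$. By Lemma \ref{lem:adj} this says that $\Psi \circ \iota = Cj$. Thus $\Psi$ is a map of $CF$-algebras.

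A function from a finite set to $A$ takes its values in a finitely generated $F$-subalgebra $B \subseteq A$, so $CA$ is the directed union of the corresponding algebras $CB$. Since $S$ is compact, $\Psi$ factors through one of them. This $B$ is a nonzero finitely generated algebra over an algebraically closed field, so Hilbert's Nullstellensatz gives an $F$-algebra map $B \to F$. The composite $S \to CB \to CF$ is the required map of $CF$-algebras.
\end{proof}

\subsection{Incomplete Tambara Functors}

We recall the setting of Blumberg and Hill \cite{BH21}. An \emph{indexing category} is a wide, pullback stable, finite coproduct complete subcategory of the category of finite $G$-sets; in particular it contains the inclusions of summands. Fix a pair $(\cO_a,\cO_m)$ of these that is \emph{compatible}, meaning that dependent products along maps in $\cO_m$ preserve maps in $\cO_a$. An $(\cO_a,\cO_m)$-Tambara functor is defined as before, but has transfers only along $\cO_a$ and norms only along $\cO_m$. Section \ref{sec:compact} applies to these functors without change, and $S \neq 0$ still implies $S(*) \ne 0$.

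For $K \leq H$, write $K \to_a H$ if the projection $G/K \to G/H$ lies in $\cO_a$, and define $K \to_m H$ likewise. Compatibility implies that $K \to_a H$ whenever $K \to_m H$ \cite{BH21}. Call $H$ \emph{normless} if $K \to_m H$ holds only for $K=H$.

A point $x \in X^H$ gives a map $\hat x : G/H \to X$, $gH \mapsto gx$. We make two observations.
\begin{enumerate}
\item[(a)] Let $f : X \to Y$ lie in an indexing category $\cO$, and let $y \in Y^H$. The pullback of $f$ along $\hat y$ is a disjoint union of projections $G/K \to G/H$, one for each $H$-orbit $H/K$ in $f^{-1}(y)$. Each of these lies in $\cO$.
\item[(b)] If $H \to_a G$, then every map $\hat x : G/H \to X$ lies in $\cO_a$. Indeed, it is the inclusion of its graph followed by $G/H \times X \to X$, and the latter is a pullback of $G/H \to *$.
\end{enumerate}

Let $H$ be normless. The functor $X \mapsto X^H$ preserves disjoint unions and pullbacks. For $f : X \to Y$ in $\cO_m$, (a) shows that $H$ acts trivially on the fibers of $f$ over $Y^H$, so the functor also preserves dependent products along $f$. Hence, for any ring $A$,
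\[
D_HA(X) = \Fun(X^H,A)
\]
is an $(\cO_a,\cO_m)$-Tambara functor, with operations given by the formulas for $CA$ on fixed points. Its value at $G/H$ is $\Fun(W,A)$, where $W = (G/H)^H = N_G(H)/H$.

\begin{lemma}\label{lem:adjH}
Let $H$ be normless, and suppose that $S(G/K)=0$ for every proper subgroup $K < H$ with $K \to_a H$. Then $\Phi \mapsto \ev_e \circ\, \Phi_{G/H}$ is a bijection from maps $S \to D_HA$ to ring maps $S(G/H) \to A$.
\end{lemma}

\begin{proof}
Repeat the proof of Lemma \ref{lem:adj} with $x \in X^H$ and $y \in Y^H$. By (a), the pullback of $f$ along $\hat y$ has one copy of $G/H$ for each fixed point of $f^{-1}(y)$, and a further summand $G/K$ for each nontrivial orbit. For $f \in \cO_m$ there are no further summands. For $f \in \cO_a$ they have $S(G/K)=0$, so they contribute nothing to the transfer.
\end{proof}

\begin{theorem}\label{thm:incomplete}
An $(\cO_a,\cO_m)$-Tambara functor $k$ is Nullstellensatzian if and only if $k \cong D_HF$ for an algebraically closed field $F$ and a normless subgroup $H$ with $H \to_a G$.
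\end{theorem}

\begin{proof}
Let $k$ be Nullstellensatzian. Choose $H$ minimal among the subgroups with $H \to_a G$ and $k(G/H) \neq 0$; the group $G$ is one such. (Passing to a minimal subgroup is a standard device in the theory of Green functors \cite{Lew80}.) If $K < H$ is proper and $K \to_a H$, then $K \to_a G$, so $k(G/K)=0$. Such a $K$ cannot have $K \to_m H$, as the norm would then force $1=0$ in $k(G/H)$. Hence $H$ is normless and Lemma \ref{lem:adjH} applies to $k$.

A surjection from $k(G/H)$ onto a field $F$ now gives a map $k \to D_HF$. Steps 1--3 go through with $D_H$, the level $G/H$, the group $W$, and the points of $X^H$ in place of $C$, the level $G/e$, the group $G$, and the points of $X$. The transfers $T_{\hat x}$ in Step 2 exist by (b).

Conversely, let $H$ and $F$ be as stated, and let $S$ be a nonzero compact $D_HF$-algebra. For $K<H$ proper, $(G/K)^H$ is empty, so $D_HF(G/K)=0$ and therefore $S(G/K)=0$. Thus Lemma \ref{lem:adjH} applies to both $D_HF$ and $S$. Since $H \to_a G$, the function $\delta_e \in \Fun(W,F)$ has a transfer to level $*$, which equals $1$. The proof of $(2) \Rightarrow (1)$ now goes through with the same substitutions.
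\end{proof}

When all norms are present, only $H=e$ is normless, and we recover Theorem \ref{thm:main}. For Green functors, which have all transfers and no norms between distinct subgroups, every $H$ occurs. For coefficient systems of rings only $H=G$ occurs, so the examples given at the end of \cite{SSW25} are the only ones.

\end{document}
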